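\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\newcommand{\T}{\mathrm{T}}

\begin{document}
\title[Linear Independence of Values of Nahm Sums]
{Linear Independence of Values of Nahm Sums and Andrews--Gordon Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the values of Nahm sums of arbitrary rank at rational points. Let $1/q$ be an integer with $|q|<1$, and let $A$ be a symmetric integer matrix whose eigenvalues exceed one. We prove that the values of the Nahm sums associated with $A$ span a $\mathbb{Q}$-vector space of dimension at least the smallest eigenvalue of $A$, and at least the largest one if $A$ has no negative entry. For every $k\geq 2$ we prove that the $k$ Andrews--Gordon sums of modulus $2k+1$ are linearly independent over $\mathbb{Q}$ at every nonzero rational argument, with the best possible exponent. This extends the theorems of Bundschuh, Osgood and Shiokawa on the Rogers--Ramanujan continued fraction to all odd moduli. We also treat a second family of arbitrary rank and the Kanade--Russell sums. The proofs use a maximum principle for contiguous relations and estimates for minors of transfer matrices.
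\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}
For $|q|<1$ and $n\in\mathbb{N}\cup\{\infty\}$, where $\mathbb{N}=\{0,1,2,\dots\}$, we write
\begin{align*}
(z;q)_n:=\prod_{j=0}^{n-1}(1-zq^j),\qquad (z_1,\dots,z_m;q)_n:=\prod_{i=1}^m(z_i;q)_n.
\end{align*}
The base $q$ will always be rational:
\begin{align}\label{eq-q}
q=\frac{a}{b},\quad a,b\in\mathbb{Z},\quad \gcd(a,b)=1,\quad 0<|a|<|b|,\quad \gamma:=\frac{\log|a|}{\log|b|}.
\end{align}
The main case is $q=1/b$, for which $\gamma=0$. We say that real numbers $\xi_1,\dots,\xi_m$ are \emph{linearly independent with exponent $\mu$} if there is a constant $C$ such that
\begin{align}\label{eq-exponent}
|h_1\xi_1+\cdots+h_m\xi_m|\geq H^{-\mu-C/\sqrt{\log H}},\quad H=\max(2,|h_1|,\dots,|h_m|),
\end{align}
for all nonzero $(h_1,\dots,h_m)\in\mathbb{Z}^m$. Dirichlet's box principle forces $\mu\geq m-1$.

The arithmetic study of values of $q$-series goes back to the work of Tschakaloff \cite{Tschakaloff} on partial theta functions. One of its best known results concerns the Rogers--Ramanujan functions
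\begin{align}\label{eq-RR}
\sum_{n\geq0}\frac{z^nq^{n^2}}{(q;q)_n},\qquad \sum_{n\geq0}\frac{z^nq^{n^2+n}}{(q;q)_n},
\end{align}
whose quotient is the Rogers--Ramanujan continued fraction. Bundschuh \cite{Bundschuh1970} and Osgood \cite{Osgood} obtained irrationality results for this quotient. Shiokawa \cite{Shiokawa} proved that for $z\in\mathbb{Q}^\times$ and $\gamma<1/2$ the two numbers \eqref{eq-RR} are linearly independent with exponent $1/(1-2\gamma)$. Stihl \cite{Stihl}, B\'ezivin \cite{Bezivin} and Rochev \cite{Rochev} proved linear independence for large classes of single sums with no $q$-shifted factorial in the numerator. For systems of $q$-difference equations, Amou, Matala-aho and V\"a\"an\"anen \cite{AMV} bounded from below the dimension of the space spanned by the values. However, there is no general counterpart of the Siegel--Shidlovskii theorem which decides linear independence at a given point. Transcendence is known in the modular setting through the theorem of Nesterenko \cite{Nesterenko}, but it is open even for the $q$-exponential function at general rational points. See \cite{Bundschuh-survey,Vaananen,KRVZ} for further background.

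The series \eqref{eq-RR} are the simplest \emph{Nahm sums} \cite{Nahm,Zagier}. Let $A$ be a positive definite symmetric $r\times r$ integer matrix and let $x=(x_1,\dots,x_r)\in(\mathbb{Q}^\times)^r$. For $B\in\mathbb{Z}^r$ we put
\begin{align}\label{eq-Nahm}
F_{A,x}(B):=\sum_{n\in\mathbb{N}^r}\frac{q^{E(n)+B\cdot n}\,x_1^{n_1}\cdots x_r^{n_r}}{(q;q)_{n_1}\cdots(q;q)_{n_r}},\quad
E(n):=\frac12n^\T An-\frac12\sum_{i=1}^rA_{ii}n_i.
\end{align}
The linear term in $E(n)$ makes all exponents integral. It is natural to ask how much of the arithmetic theory of \eqref{eq-RR} survives in higher rank, where the sums are in general neither modular nor reducible to the single sums mentioned above.

Our first result holds in every rank. Let $V(A,x)$ be the $\mathbb{Q}$-vector space spanned by the real numbers $F_{A,x}(B)$, $B\in\mathbb{Z}^r$. We denote the identity matrix by $I$, and the extreme eigenvalues of $A$ by $\lambda_{\min}$ and $\lambda_{\max}$.

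\begin{theorem}\label{thm-general}
Suppose that $A-I$ is positive definite. Then $V(A,x)$ is finite dimensional and
\begin{align}\label{eq-min}
\dim_\mathbb{Q}V(A,x)\geq(1-\gamma)\lambda_{\min}.
\end{align}
If moreover $A$ has no negative entry, then
\begin{align}\label{eq-max}
\dim_\mathbb{Q}V(A,x)\geq(1-\gamma)\lambda_{\max}.
\end{align}
There is a number $R$, depending only on $A$, such that the values $F_{A,x}(B)$ with $|B-B_0|\leq R$ span $V(A,x)$ for every $B_0\in\mathbb{Z}^r$.
\end{theorem}

For $q=1/b$ it follows that every such ball contains two vectors whose Nahm sums have an irrational quotient. For example, if $A$ has $3$ on the diagonal and $1$ elsewhere, then every such ball yields $r+2$ linearly independent values.

The best known Nahm sums of higher rank are the Andrews--Gordon sums \cite{Andrews1974}. For $k\geq2$ and $1\leq i\leq k$ they are defined by
\begin{align}\label{eq-AG}
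Q_{k,i}(z):=\sum_{n_1,\dots,n_{k-1}\geq0}\frac{z^{N_1+\cdots+N_{k-1}}\,q^{N_1^2+\cdots+N_{k-1}^2+N_i+\cdots+N_{k-1}}}{(q;q)_{n_1}\cdots(q;q)_{n_{k-1}}},
\end{align}
where $N_j=n_j+\cdots+n_{k-1}$. The case $k=2$ is \eqref{eq-RR}. For $k\geq3$ the matrix $(2\min(i,j))$ has an eigenvalue less than one, so Theorem \ref{thm-general} does not apply. A different argument solves the linear independence problem for these sums completely when $q=1/b$.

\begin{theorem}\label{thm-AG}
Let $k\geq2$, $\gamma<1/k$ and $z\in\mathbb{Q}^\times$. Then $Q_{k,1}(z),\dots,Q_{k,k}(z)$ are linearly independent with exponent $(k-1)/(1-k\gamma)$. In particular, for $q=1/b$ they are linearly independent with the best possible exponent $k-1$.
\end{theorem}

For $k=2$ this is the result of Shiokawa quoted above, and we know of no earlier proof for any $k\geq3$. At $z=1$ the Andrews--Gordon identities give
\begin{align*}
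Q_{k,i}(1)=\frac{(q^i,q^{2k+1-i},q^{2k+1};q^{2k+1})_\infty}{(q;q)_\infty}.
\end{align*}
For $q=1/b$ the linear independence of these products already follows from \cite{Tschakaloff} and the Jacobi triple product identity. In this case Theorem \ref{thm-AG} supplies the optimal exponent.

The same conclusion holds for a family with $r$ free parameters on the boundary of the range of Theorem \ref{thm-general}. Let $\mathbf{1}=(1,\dots,1)^\T\in\mathbb{Z}^r$.

\begin{theorem}\label{thm-boundary}
Let $c$ and $r$ be positive integers, $A=I+c\mathbf{1}\mathbf{1}^\T$, $x\in(\mathbb{Q}^\times)^r$ and $m=cr+1$. If $\gamma<1/m$, then the $m$ numbers $F_{A,x}(j\mathbf{1})$, $0\leq j<m$, are linearly independent with exponent $(m-1)/(1-m\gamma)$.
\end{theorem}

Here $m=\lambda_{\max}$, in agreement with \eqref{eq-max}. For $r=1$ these are single sums of the classical type studied in \cite{Osgood,Stihl}.

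Finally, consider the partitions of Kanade and Russell \cite{KR}: parts at distance two differ by at least $3$, and two consecutive parts which differ by at most $1$ have a sum divisible by $3$. For $j=1,2,3$ let $K_j(z)$ be the generating function of those partitions whose parts are at least $j$, where $q$ marks the size and $z$ marks the number of parts. Kur\c{s}ung\"oz \cite{Kursungoz} expressed these series as double sums, and the product formulas for $K_j(1)$ conjectured in \cite{KR} were proved by Mizuno \cite{Mizuno} and Xia \cite{Xia}.

\begin{theorem}\label{thm-KR}
Let $\gamma<1/5$ and $z\in\mathbb{Q}^\times$. Then $K_1(z),K_2(z),K_3(z)$ are linearly independent with exponent $4/(1-5\gamma)$.
\end{theorem}

Producing approximations by iterating a $q$-difference equation is a classical idea (see \cite{Osgood}), and the determinant argument in Section \ref{sec-general} is of the kind introduced by Siegel. In higher rank the difficulty is to bound \emph{all} solutions of the contiguous relations at all places of $\mathbb{Q}$. We do this by a maximum principle on $\mathbb{Z}^r$, which avoids reducing the relations to an equation in one variable.

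Section \ref{sec-pre} contains the contiguous relations and two auxiliary lemmas. In Section \ref{sec-general} we establish the maximum principle and deduce Theorem \ref{thm-general}. In Section \ref{sec-AG} we prove a criterion for linear independence and apply it to obtain Theorems \ref{thm-AG}--\ref{thm-KR}.

\section{Preliminaries}\label{sec-pre}
We need Euler's identity \cite[Corollary 2.2]{Andrews-book}
\begin{align}\label{eq-Euler}
\sum_{n\geq0}\frac{z^nq^{\binom n2}}{(q;q)_n}=(-z;q)_\infty
\end{align}
and the Rogers--Selberg recurrences for the sums \eqref{eq-AG} (see \cite{Andrews1974} or \cite[Chapter 7]{Andrews-book}). With $Q_{k,0}=0$ they read
\begin{align}\label{eq-RS}
Q_{k,i}(z)-Q_{k,i-1}(z)=(zq)^{i-1}Q_{k,k-i+1}(zq),\qquad 1\leq i\leq k.
\end{align}

Let $e_1,\dots,e_r$ be the standard basis of $\mathbb{Z}^r$. Since $E(n+e_i)=E(n)+(An)_i$, shifting $n_i$ in \eqref{eq-Nahm} shows that $y=F_{A,x}$ satisfies the contiguous relations
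\begin{align}\label{eq-contiguous}
y(B)-y(B+e_i)-x_iq^{B_i}y(B+Ae_i)=0,\qquad B\in\mathbb{Z}^r,\quad 1\leq i\leq r.
\end{align}
By a \emph{solution} we mean any function $y:\mathbb{Z}^r\to\mathbb{R}$ satisfying \eqref{eq-contiguous}. It is \emph{rational} if all its values lie in $\mathbb{Q}$.

From here to the end of Section \ref{sec-general} we assume that $A-I$ is positive definite. Inequalities between vectors are meant coordinatewise, $|\cdot|$ is the Euclidean norm, and $n_+$ is the vector with coordinates $\max(n_i,0)$. For $B,n\in\mathbb{R}^r$ and $1\leq i\leq r$, consider the three numbers
\begin{align}\label{eq-three}
0,\qquad n_i,\qquad B_i+(An)_i.
\end{align}
Let $g_i(B,n)$ be the largest of them minus the second largest, counted with multiplicity, and let $g=\max_ig_i$. The function $g$ is continuous, nonnegative and positively homogeneous of degree one. We say that $n$ is \emph{balanced for $B$} if $g(B,n)=0$. We also define
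\begin{align}\label{eq-phipsi}
\varphi(B):=\min_{u\geq0}\Big(\frac12u^\T Au-B\cdot u\Big),\qquad
\psi(B):=\frac12B^\T(A-I)^{-1}B.
\end{align}
Both functions are continuous on $\mathbb{R}^r$, the first because it is finite and concave. Both are positively homogeneous of degree two.

\begin{lemma}\label{lem-balanced}
If $n$ is balanced for $B$, then
\begin{align}\label{eq-balanced}
-2\psi(B)\leq B\cdot n\leq2\varphi(B).
\end{align}
Only $n=0$ is balanced for $B=0$.
\end{lemma}

\begin{proof}
For each $i$ the maximum in \eqref{eq-three} is attained at least twice. Hence $B_i+(An)_i$ equals $n_i$ if $n_i>0$, equals $0$ if $n_i<0$, and is at most $0$ if $n_i=0$. In other words,
\begin{align}\label{eq-rho}
B=n_+-An-\rho,\qquad \rho\geq0,\qquad \rho\cdot n=0.
\end{align}
It follows that
\begin{align*}
P:=-B\cdot n=n^\T An-|n_+|^2\geq n^\T(A-I)n\geq0.
\end{align*}
For $B=0$ this gives $n=0$. In general the Cauchy--Schwarz inequality gives
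\begin{align*}
P^2\leq2\psi(B)\,n^\T(A-I)n\leq2\psi(B)P,
\end{align*}
which proves the first inequality in \eqref{eq-balanced}. For any $u\geq0$, by \eqref{eq-rho} we have
\begin{align*}
\frac12u^\T Au-B\cdot u-\frac12B\cdot n
&=\frac12(u+n)^\T A(u+n)-n_+\cdot u-\frac12|n_+|^2+\rho\cdot u\\
&\geq\sum_{i:\,n_i>0}\Big(\frac12(u_i+n_i)^2-n_iu_i-\frac12n_i^2\Big)\geq0.
\end{align*}
This proves the second inequality.
\end{proof}

We let $v$ run over the places of $\mathbb{Q}$, with the usual absolute values $|\cdot|_v$.

\begin{lemma}\label{lem-finite}
There is a number $R$, depending only on $A$, such that the following statements hold with $S=\{C\in\mathbb{Z}^r:|C|\leq R\}$.
\begin{enumerate}
\item[(1)] For all $B_0,B\in\mathbb{Z}^r$ there are rational numbers $t_C$ such that $y(B)=\sum_{C\in S}t_C\,y(B_0+C)$ for every solution $y$.
\item[(2)] If $y$ is a rational solution, then all its values lie in $\mathbb{Z}[1/D]$ for some positive integer $D$. Moreover, $\log|y(B)|_v\leq O(1+|B|^2)$ for each place $v$.
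\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem-balanced} and compactness, there is $\kappa>0$ with $g(0,\omega)\geq2\kappa$ for all unit vectors $\omega$. Let $B\neq B_0$ and take $\omega=(B-B_0)/|B-B_0|$. Then there are an index $i$ and a vector $w\in\{0,e_i,Ae_i\}$ such that $\omega\cdot w\geq\omega\cdot w'+2\kappa$ for the other two vectors $w'$ of this set. For these $w'$ we have
\begin{align*}
|B-w+w'-B_0|&\leq|B-B_0|-2\kappa+O\big(|B-B_0|^{-1}\big)\leq|B-B_0|-\kappa,
\end{align*}
provided that $|B-B_0|>R$ and $R$ is large enough. So the $i$-th relation \eqref{eq-contiguous} at $B-w$ expresses $y(B)$ through two values at points closer to $B_0$ by at least $\kappa$. Repeating this step proves (1).

Now take $B_0=0$. All coefficients used in this reduction have the form $\pm1$ or $\pm x_i^{\pm1}q^{j}$ with $j=O(1+|B|)$. They lie in $\mathbb{Z}[q^{\pm1},x_1^{\pm1},\dots,x_r^{\pm1}]$, and the reduction has depth $O(|B|)$. This proves (2).
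\end{proof}

\section{Nahm sums of arbitrary rank}\label{sec-general}

\subsection{A maximum principle}
For a place $v$ put $s_v=\log|q|_v$ and
\begin{align}\label{eq-Phi}
\Phi_v(B):=\begin{cases}s_v\,\varphi(B)&\text{if } s_v\geq0,\\ |s_v|\,\psi(B)&\text{if } s_v<0.\end{cases}
\end{align}
Lemma \ref{lem-balanced}, applied with $s_vB$ in place of $B$, shows that
\begin{align}\label{eq-key}
B\cdot n\leq2\Phi_v(B)\quad\text{whenever $n$ is balanced for $s_vB$.}
\end{align}
Indeed, for $s_v\neq0$ we divide \eqref{eq-balanced} by $s_v$, and for $s_v=0$ we have $n=0$.

\begin{lemma}\label{lem-max}
For every rational solution $y$ and every place $v$ we have
\begin{align}\label{eq-growth}
\log|y(B)|_v\leq\Phi_v(B)+o(|B|^2)\qquad(|B|\to\infty).
\end{align}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. By approximating on the unit sphere, we find a function $\Psi_0$ which is smooth on $\mathbb{R}^r\setminus\{0\}$, is positively homogeneous of degree two, and satisfies $\Phi_v(B)\leq\Psi_0(B)\leq\Phi_v(B)+\varepsilon|B|^2$. It suffices to show that
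\begin{align*}
t:=\limsup_{|B|\to\infty}\frac{\log|y(B)|_v-\Psi_0(B)}{|B|^2}
\end{align*}
is at most $0$. By Lemma \ref{lem-finite}(2) we have $t<\infty$. Suppose that $t>0$, and put
\begin{align*}
\Psi(B):=\Psi_0(B)+t|B|^2,\qquad h(B):=\log|y(B)|_v-\Psi(B).
\end{align*}
Then
\begin{align}\label{eq-limsup}
\limsup_{|B|\to\infty}h(B)/|B|^2=0.
\end{align}
For $B\neq0$, homogeneity gives $B\cdot\nabla\Psi(B)=2\Psi(B)>2\Phi_v(B)$. By \eqref{eq-key}, the vector $\nabla\Psi(B)$ is not balanced for $s_vB$. By compactness and homogeneity there is $\kappa>0$ such that
\begin{align}\label{eq-gap}
g\big(s_vB,\nabla\Psi(B)\big)\geq\kappa|B|\qquad(B\neq0).
\end{align}

Let $B\in\mathbb{Z}^r$ be large with $y(B)\neq0$, and write $n=\nabla\Psi(B)$. Choose an index $i$ with $g_i(s_vB,n)\geq\kappa|B|$, and put
\begin{align*}
\ell(0)=0,\qquad \ell(e_i)=n_i,\qquad \ell(Ae_i)=s_vB_i+(An)_i.
\end{align*}
Let $w\in\{0,e_i,Ae_i\}$ maximize $\ell$, and consider the $i$-th relation \eqref{eq-contiguous} at $B-w$. The second derivatives of $\Psi$ are bounded. Hence, for each $w'\in\{0,e_i,Ae_i\}$, the logarithm of the $v$-absolute value of the term containing $y(B-w+w')$ equals
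\begin{align*}
h(B-w+w')+\Psi(B-w)+\ell(w')+O(1).
\end{align*}
The three terms add up to zero, so one of the two terms with $w'\neq w$ is at least half as large as the term with $w'=w$. Let $B'=B-w+w'$ be the corresponding point. Then
\begin{align}\label{eq-step}
h(B')\geq h(B)+\kappa|B|-O(1),\qquad |B'-B|\leq R_1,
\end{align}
where $R_1$ depends only on $A$.

Put $h_\pm(B)=h(B)\pm\frac{\kappa}{4R_1}|B|^2$. Since $\big||B'|^2-|B|^2\big|\leq2R_1|B|+R_1^2$, it follows from \eqref{eq-step} that there is $R_2$ such that
\begin{align}\label{eq-both}
h_+(B')\geq h_+(B)+1\quad\text{and}\quad h_-(B')\geq h_-(B)+1\qquad\text{if }|B|>R_2.
\end{align}
By \eqref{eq-limsup}, $h_+$ is unbounded above and $h_-$ is bounded above. Start from a point where $h_+$ exceeds all its values on the ball $|B|\leq R_2$, and iterate the step $B\mapsto B'$. By the first inequality in \eqref{eq-both}, the resulting sequence never enters that ball. By the second, $h_-$ tends to $+\infty$ along it. This is a contradiction.
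\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}
Write $F=F_{A,x}$. The last assertion of the theorem and the finiteness of $d=\dim_\mathbb{Q}V(A,x)$ follow from Lemma \ref{lem-finite}(1). We have $d\geq1$ because $F(j\mathbf{1})\to1$ as $j\to\infty$. Choose a basis $\xi_1,\dots,\xi_d$ of $V(A,x)$ and write
\begin{align}\label{eq-coordinates}
F(B)=\xi_1y_1(B)+\cdots+\xi_dy_d(B),\qquad y_j(B)\in\mathbb{Q}.
\end{align}
The relations \eqref{eq-contiguous} have rational coefficients, so each $y_j$ is a rational solution. The vectors $(y_1(B),\dots,y_d(B))$ with $B\in B_0+S$ span $\mathbb{Q}^d$ for every $B_0\in\mathbb{Z}^r$.

Fix a nonzero $\beta\in\mathbb{R}^r$ with $\beta\geq0$, and let $B^{(t)}=\lfloor t\beta\rfloor$ coordinatewise, where $t\to+\infty$. For each $t$ we can choose $C_1,\dots,C_d\in S$ such that
\begin{align*}
\Delta_t:=\det\big(y_j(B^{(t)}+C_l)\big)_{1\leq j,l\leq d}\in\mathbb{Q}^\times.
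\end{align*}
By Lemma \ref{lem-finite}(2) we have $|\Delta_t|_p\leq1$ for all primes $p$ outside a fixed finite set. For each prime $p$, Lemma \ref{lem-max} gives
\begin{align}\label{eq-padic}
\log|\Delta_t|_p\leq d\,\Phi_p(\beta)t^2+o(t^2).
\end{align}
At the infinite place we use \eqref{eq-coordinates} to replace the first row by $\xi_1^{-1}F(B^{(t)}+C_l)$. These entries are bounded since $B^{(t)}\geq0$. Hence
\begin{align}\label{eq-arch}
\log|\Delta_t|\leq(d-1)\Phi_\infty(\beta)t^2+o(t^2).
\end{align}
By \eqref{eq-q} and \eqref{eq-Phi} we have
\begin{align*}
\Phi_\infty=(1-\gamma)\psi\log|b|,\qquad \sum_p\Phi_p=(\gamma\psi+\varphi)\log|b|.
\end{align*}
Substituting \eqref{eq-padic} and \eqref{eq-arch} into the product formula for $\Delta_t$, we obtain
\begin{align}\label{eq-main}
d\,\big(\psi(\beta)+\varphi(\beta)\big)\geq(1-\gamma)\psi(\beta).
\end{align}

Suppose now that $\beta=Au$ with $u\geq0$. Then $\varphi(\beta)\leq-\frac12u^\T Au$, and \eqref{eq-main} implies
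\begin{align}\label{eq-Rayleigh}
d\geq(1-\gamma)\,\frac{u^\T A^2(A-I)^{-1}u}{u^\T A(A-I)^{-1}u}.
\end{align}
This holds for every nonzero $u$ with $u\geq0$ and $Au\geq0$. Such a vector exists: if $u$ minimizes $u^\T Au$ on the simplex $u\geq0$, $\sum_iu_i=1$, then $(Au)_i\geq u^\T Au>0$ for all $i$. The quotient in \eqref{eq-Rayleigh} is a weighted mean of the eigenvalues of $A$, and so we obtain \eqref{eq-min}. If $A$ has no negative entry, the Perron--Frobenius theorem provides a nonzero $u\geq0$ with $Au=\lambda_{\max}u$. This choice gives \eqref{eq-max}. \qed

\section{Andrews--Gordon sums and related families}\label{sec-AG}

\subsection{A criterion for linear independence}
Let $M(z)$ be an $m\times m$ matrix over $\mathbb{Q}[z]$, where $m\geq2$. For pairs $\mathbf{i}=(i,i')$ and $\mathbf{j}=(j,j')$ with $i<i'$ and $j<j'$, we denote by $M_{\mathbf{i},\mathbf{j}}$ the minor with rows $\mathbf{i}$ and columns $\mathbf{j}$. We write $\ord$ for the order of vanishing at $z=0$. We say that $M$ has \emph{type $(\delta,\sigma)$} if there are real numbers $u_i$ and $w_\mathbf{i}$ such that all nonzero entries and all nonzero $2\times2$ minors satisfy
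\begin{align}\label{eq-type}
\deg M_{ij}\leq\delta+u_i-u_j,\qquad \ord M_{\mathbf{i},\mathbf{j}}\geq\sigma+w_\mathbf{i}-w_\mathbf{j}.
\end{align}

\begin{theorem}\label{thm-criterion}
Let $G=(G_1,\dots,G_m)^\T$ be a vector of entire functions with real Taylor coefficients such that $G(0)\neq0$ and
\begin{align}\label{eq-system}
G(z)=M(z)G(qz).
\end{align}
Suppose that $M$ has type $(\delta,\sigma)$ with $\delta\geq0$ and $\tau:=(1-\gamma)\sigma-\delta>0$. Let $\alpha\in\mathbb{Q}^\times$ satisfy $\det M(\alpha q^n)\neq0$ for all $n\geq0$. Then $G_1(\alpha),\dots,G_m(\alpha)$ are linearly independent with exponent $\delta/\tau$.
\end{theorem}

\begin{proof}
For $n\geq1$ put $M^{(n)}=M(\alpha)M(\alpha q)\cdots M(\alpha q^{n-1})$. This is an invertible rational matrix, and $G(\alpha)=M^{(n)}G(\alpha q^n)$. Taking $n$ large shows that $G(\alpha)\neq0$. Below, $c_1,c_2,\dots$ are constants greater than one which depend only on $M$, $G$, $q$ and $\alpha$. We first record three estimates.

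(1) The entries of $M^{(n)}$ have absolute value at most $c_1^n$, because the matrices $M(\alpha q^s)$ are bounded.

(2) The entries of $M^{(n)}$ have a common denominator which is at most $c_2^n|b|^{\delta n^2/2}$. Indeed, each entry is a sum of products $\prod_{s=0}^{n-1}t_s(\alpha q^s)^{d_s}$, where $t_sz^{d_s}$ is a monomial of $M_{i_si_{s+1}}(z)$ for some indices $i_0,\dots,i_n$. The numbers $t_s\alpha^{d_s}$ lie in a fixed finite set. By \eqref{eq-type} and summation by parts, the exponent of $q$ satisfies
\begin{align*}
0\leq\sum_{s=0}^{n-1}sd_s\leq\delta\binom n2+\sum_{s=1}^{n-1}u_{i_s}-(n-1)u_{i_n}=\frac{\delta n^2}{2}+O(n).
\end{align*}

(3) The $2\times2$ minors of $M^{(n)}$ have absolute value at most $c_3^n|q|^{\sigma n^2/2}$. Indeed, by the Cauchy--Binet formula each of them is a sum of at most $\binom m2^n$ products $\prod_{s=0}^{n-1}M_{\mathbf{i}_s,\mathbf{i}_{s+1}}(\alpha q^s)$. The $s$-th factor is
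\begin{align*}
O\big(|q|^{s(\sigma+w_{\mathbf{i}_s}-w_{\mathbf{i}_{s+1}})}\big),
\end{align*}
and we sum the exponents by parts as in (2).

Fix a real row vector $\nu$ with $\nu G(\alpha)=1$. Let $h\in\mathbb{Z}^m$ be a nonzero row vector, let $H$ be as in \eqref{eq-exponent}, and put $L=hG(\alpha)$. The vectors $h'=hM^{(n)}$ and $\nu'=\nu M^{(n)}$ satisfy $h'G(\alpha q^n)=L$ and $\nu'G(\alpha q^n)=1$. Therefore
\begin{align}\label{eq-identity}
h'_j=L\nu'_j+\sum_{i=1}^m(h'_j\nu'_i-h'_i\nu'_j)\,G_i(\alpha q^n),\qquad 1\leq j\leq m.
\end{align}
Since $M^{(n)}$ is invertible, some $h'_j$ is a nonzero rational number, and (2) bounds its absolute value from below. We estimate $\nu'_j$ by (1), and $h'_j\nu'_i-h'_i\nu'_j$ by (3) and the Cauchy--Binet formula. The numbers $G_i(\alpha q^n)$ are bounded and $|q|=|b|^{-(1-\gamma)}$. Thus \eqref{eq-identity} gives
\begin{align}\label{eq-compare}
1\leq c_4^n\Big(|L|\,|b|^{\delta n^2/2}+H|b|^{-\tau n^2/2}\Big),\qquad n\geq1.
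\end{align}
Let $n$ be the least positive integer with $2Hc_4^n\leq|b|^{\tau n^2/2}$. Then $n=O(\sqrt{\log H})$ and
\begin{align*}
\frac{\tau n^2}{2}\log|b|=\log H+O(\sqrt{\log H}).
\end{align*}
From \eqref{eq-compare} we deduce that
\begin{align*}
|L|\geq\frac12c_4^{-n}|b|^{-\delta n^2/2}\geq H^{-\delta/\tau-c_5/\sqrt{\log H}}.
\end{align*}
This is the required bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm-AG}}
Put $G_i=Q_{k,i}-Q_{k,i-1}$ for $1\leq i\leq k$. Then $G(0)=(1,0,\dots,0)^\T$. The change of basis lies in $\mathrm{GL}_k(\mathbb{Z})$, so it does not affect the exponent. By \eqref{eq-RS}, the system \eqref{eq-system} holds with
\begin{align*}
M_{ij}(z)=\begin{cases}(zq)^{i-1}&\text{if } i+j\leq k+1,\\ 0&\text{otherwise,}\end{cases}
\qquad \det M(z)=\pm(zq)^{k(k-1)/2}.
\end{align*}
For a nonzero entry, the inequality $i+j\leq k+1$ gives
\begin{align*}
\deg M_{ij}=i-1\leq\frac{k-1}{2}+\frac i2-\frac j2.
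\end{align*}
Now consider the minor with rows $i<i'$ and columns $j<j'$. If $i'+j'\leq k+1$, its two columns are equal and it vanishes. Otherwise $i'+j'\geq k+2$, and its order is at least
\begin{align*}
i'-1\geq\frac k2+\frac{i'}{2}-\frac{j'}{2}.
\end{align*}
Hence $M$ has type $\big(\frac{k-1}{2},\frac k2\big)$, with $u_i=i/2$ and $w_{(i,i')}=i'/2$. We have $\tau=(1-k\gamma)/2>0$, and Theorem \ref{thm-criterion} gives the exponent $(k-1)/(1-k\gamma)$. \qed

\subsection{Proof of Theorem \ref{thm-boundary}}
Define numbers $\eta_N$ and $p_j$ by
\begin{align*}
\prod_{i=1}^r(-x_it;q)_\infty=\sum_{N\geq0}\eta_Nt^N,\qquad \prod_{i=1}^r(1+x_it)=\sum_{j=0}^rp_jt^j,
\end{align*}
and put $f(z)=\sum_{N\geq0}q^{c\binom N2}\eta_Nz^N$. Here $E(n)=\sum_i\binom{n_i}{2}+c\binom{n_1+\cdots+n_r}{2}$, so \eqref{eq-Euler} shows that $F_{A,x}(j\mathbf{1})=f(q^j)$. Removing the first factor from each infinite product gives $\eta_N=\sum_jp_jq^{N-j}\eta_{N-j}$. Therefore
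\begin{align*}
f(z)=\sum_{j=0}^rp_jq^{c\binom j2}z^jf(q^{cj+1}z).
\end{align*}
Thus the functions $G_i(z)=f(q^{i-1}z)$, $1\leq i\leq m$, satisfy \eqref{eq-system} with
\begin{align*}
M_{1,cj+1}=p_jq^{c\binom j2}z^j\quad(0\leq j\leq r),\qquad M_{i,i-1}=1\quad(2\leq i\leq m),
\end{align*}
all other entries being zero. Since $p_r=x_1\cdots x_r\neq0$, the determinant is a nonzero multiple of $z^r$.

Let $\delta=r/m$ and $u_i=-\delta i$. The first inequality in \eqref{eq-type} is an equality for $M_{i,i-1}$. For $M_{1,cj+1}$ it reads $j\leq r(cj+1)/(cr+1)$, which holds because $j\leq r$.

Let $\sigma=1/c$ and $w_{(i,i')}=-\sigma i'$. If $i\geq2$, the only nonzero minor in the rows $(i,i')$ has columns $(i-1,i'-1)$ and equals $1$, and the second inequality in \eqref{eq-type} is an equality. A nonzero minor in the rows $(1,i')$ uses the column $i'-1$ and one further column $l$. It equals $\pm M_{1l}$, so its order is $\sigma(l-1)$. The lower bound required in \eqref{eq-type} is $\sigma\max(l+1-i',0)$, which is at most $\sigma(l-1)$ because $i'\geq2$.

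Hence $M$ has type $(r/m,1/c)$, and $\tau=(1-m\gamma)/(cm)>0$. Theorem \ref{thm-criterion} with $\alpha=1$ gives the exponent $cr/(1-m\gamma)$. \qed

\subsection{Proof of Theorem \ref{thm-KR}}
The size of an admissible partition grows at least quadratically with its number of parts, so the functions $K_j$ are entire. The defining conditions are unchanged when $3$ is added to every part. The parts not exceeding $3$ in an admissible partition form one of the multisets
\begin{align*}
\varnothing,\ \{1\},\ \{2\},\ \{1,2\};\qquad \{3\},\ \{1,3\};\qquad \{3,3\}.
\end{align*}
For these three groups, the remaining parts form an arbitrary admissible partition with all parts at least $4$, $5$ and $6$, respectively. Here we use that neither $4$ nor $5$ can be repeated. Writing $\widetilde K_j=K_j(zq^3)$, we obtain
\begin{align*}
K_1(z)&=(1+zq+zq^2+z^2q^3)\widetilde K_1+(zq^3+z^2q^4)\widetilde K_2+z^2q^6\widetilde K_3,\\
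K_2(z)&=(1+zq^2)\widetilde K_1+zq^3\widetilde K_2+z^2q^6\widetilde K_3,\\
K_3(z)&=\widetilde K_1+zq^3\widetilde K_2+z^2q^6\widetilde K_3.
\end{align*}
Hence $G=(K_3,\,K_2-K_3,\,K_1-K_2)^\T$ satisfies $G(z)=M(z)G(q^3z)$ with
\begin{align*}
M(z)=\begin{pmatrix}
1+zq^3+z^2q^6&1+zq^3&1\\
zq^2&zq^2&zq^2\\
zq+z^2q^3+z^2q^4&zq+z^2q^3+z^2q^4&zq+z^2q^3
\end{pmatrix}.
\end{align*}
We have $G(0)\neq0$ and $\det M(z)=-z^5q^{12}$. With the pairs ordered as $(1,2)$, $(1,3)$, $(2,3)$, the matrix of $2\times2$ minors is
\begin{align*}
\begin{pmatrix}
z^3q^8&z^2q^5(1+zq^3)&z^2q^5\\
z^3q^7(1+zq^2+zq^3)&z^3q^6(1+q+zq^3)&z^3q^6\\
0&-z^3q^6&-z^3q^6
\end{pmatrix}.
\end{align*}
Thus $M$ has type $(2,5/2)$, with $u_i=0$, $w_{(1,2)}=-1/2$ and $w_{(1,3)}=w_{(2,3)}=0$. Replacing $q$ by $q^3$ does not change $\gamma$. Theorem \ref{thm-criterion} with base $q^3$ therefore applies with $\tau=(1-5\gamma)/2$, and it gives the exponent $4/(1-5\gamma)$. \qed

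\medskip
We close by indicating what remains open. Theorem \ref{thm-general} gives the exact dimension when $r=1$ and $q=1/b$, since \eqref{eq-contiguous} is then a recurrence of order $A$. In higher rank we have only proved a lower bound, and a general improvement would have strong consequences. Take $A=2I$ and $x_1=\cdots=x_r=zq$. Then $V(A,x)$ is spanned by the monomials of degree $r$ in the two numbers \eqref{eq-RR}. Any lower bound for its dimension which tends to infinity with $r$ would prove that the Rogers--Ramanujan continued fraction is transcendental at that point. As far as we know, this is open for general rational $z$.

\end{document}
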